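\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\sh}{\mathbin{\#}}
\newcommand{\Null}{\mathrm{Null}}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Structure Theorem for Semipositive Griffiths Curvature]{A Short Proof of the Structure Theorem\\ for Semipositive Griffiths Curvature}
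\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ustinovskiy proved that a Griffiths semipositive metric on a compact complex manifold can be perturbed so that the null spaces of its Chern-Ricci form become the tangent spaces to the orbits of a complex group of isometries of the universal cover. We give a short, self-contained proof. We write the Hermitian Curvature Flow as a scalar equation with constant coefficients on the cotangent bundle, and observe that the Levi form of a solution solves the same equation. This identity replaces the evolution equations for the curvature and the connection. Neither the Bianchi identities nor backward uniqueness are needed.
\end{abstract}
\maketitle

\section{Introduction \& Background}\label{sec:intro}

When a curvature positivity condition is relaxed to semipositivity, one expects the directions of zero curvature to have a geometric origin. Compact K\"ahler manifolds are the model case. By the theorems of Mori~\cite{mori} and Siu and Yau~\cite{siu-yau}, only $\C P^n$ carries a metric of positive bisectional curvature. For semipositive bisectional curvature, Howard, Smyth and Wu~\cite{hsw} decomposed the universal cover into a flat factor and compact factors, and Mok~\cite{mok} classified the latter.

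Hermitian manifolds need not split in this way. In the course of his work on the Campana-Peternell conjecture~\cite{cp}, Ustinovskiy found that a group action takes the place of the flat factor.

\begin{theorem*}[{Ustinovskiy~\cite{us-structure}; Theorem~\ref{thm:main} below}]
Suppose that $g_0$ is a Griffiths semipositive Hermitian metric on a compact complex manifold $M$. The universal cover $\til M$ carries an almost free, holomorphic, $g_0$-isometric action of a complex Lie group $G$ for which the following holds. Given $\epsilon>0$ and $k\in\N$, one can find a Hermitian metric $g$ on $M$, with $G$-invariant lift to $\til M$, such that
\begin{enumerate}
\item[(i)] $\|g-g_0\|_{C^k,g_0}<\epsilon$;
\item[(ii)] $g$ is Griffiths semipositive;
\item[(iii)] the Chern-Ricci form $\rho$ of $g$ satisfies $\Null(\rho_x)=T^{1,0}_x(G.x)$ for all $x\in\til M$.
\end{enumerate}
\end{theorem*}

Here \emph{almost free} means that the isotropy groups are discrete. The theorem was recently applied by Li~\cite{li} to locally conformally K\"ahler manifolds.

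The only proof known to us is the original one. It obtains $g$ by running one of the Hermitian Curvature Flows (HCF) of Streets and Tian~\cite{st}, and it has three main inputs. The first is the weak and strong maximum principle for Griffiths semipositivity~\cite{us-griffiths,us-lie}. These rest on a long computation of the evolution of the Chern curvature, followed by adaptations of the arguments of Bando~\cite{bando}, Mok~\cite{mok}, and Brendle and Schoen~\cite{bs}. The second is a study of the holonomy of the torsion-twisted connection, through the Bianchi identities and the Ambrose-Singer theorem. The third is an evolution equation for that connection, to which Kotschwar's backward uniqueness theorem~\cite{kotschwar} is applied.

We keep Ustinovskiy's flow, his connection, and his plan of regularizing $g_0$, but we use none of these three inputs. Our argument is built from the following observations.
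\begin{enumerate}
\item[1.] In terms of the function $H=|p|^2$ on the holomorphic cotangent bundle, the flow reads $\pd_tH=\frac12H\sh H$, where $\sh$ pairs two Levi forms by means of the symplectic form. By the Leibniz rule, the Levi form $Q$ of $H$ satisfies $\pd_tQ=\frac12Q\sh Q$ (Proposition~\ref{prop:lift}).
\item[2.] Griffiths semipositivity means $Q\ge0$, and $u\sh u\ge0$ at a local minimum of any function $u$. This one inequality gives both maximum principles, as well as the flatness of $\Null(\rho)$ (Theorems~\ref{thm:weak} and~\ref{thm:null}).
\item[3.] The Lie algebra of holomorphic Killing fields on $\til M$ can only grow along the flow. Its dimension is finite, so it is constant for small $t>0$, and by continuity up to $t=0$ (Proposition~\ref{prop:constant}).
\end{enumerate}
The only result that we quote from the theory of partial differential equations is short-time existence. Both maximum principles are proved in full.

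Several of the ideas have earlier sources. The equation for the inverse metric appears in~\cite{us-homogeneous}. For metrics induced by a Lie algebra of holomorphic vector fields, it is reduced there to an ODE involving Hamilton's operation $\#$ from~\cite{hamilton}. Our $\sh$ is the analogue of that operation for the Poisson bracket. Lifting a symplectic form to the tangent bundle is a case of the complete lift of Yano and Kobayashi~\cite{yk}. Our strong maximum principle follows the method of Bony~\cite{bony} (see also~\cite{brezis}), which also underlies~\cite{bs,us-griffiths}. Shortening the time interval until a monotone dimension becomes constant is a device from~\cite{hamilton}.

Section~\ref{sec:notations} fixes conventions. Section~\ref{sec:geometry} contains the facts that we need about a single Hermitian metric. Section~\ref{sec:hcf} treats the flow, and Section~\ref{sec:main} identifies the null spaces of $\rho$ and completes the proof.

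\section{Notations}\label{sec:notations}

Throughout, $(M,g)$ is a connected Hermitian manifold of complex dimension $n$. Tensors on $M$ and their lifts to $\til M$ are denoted by the same letter, and repeated indices are summed. In holomorphic coordinates $z^1,\dots,z^n$, the Chern connection, its curvature, and the Chern-Ricci form are given by
\[
\Gamma_{ij}^k=g^{k\bar l}\pd_ig_{j\bar l},\qquad
\Omega_{i\bar mj}{}^k=-\pd_{\bar m}\Gamma_{ij}^k,\qquad
\rho_{i\bar m}=\Omega_{i\bar mk}{}^k.
\]
Differentiating the inverse matrix, we get
\begin{equation}\label{eq:inverse}
\pd_ig^{k\bar l}=-\Gamma_{ij}^kg^{j\bar l},\qquad
\pd_i\pd_{\bar m}g^{k\bar l}=\Omega_{i\bar mj}{}^kg^{j\bar l}+g^{j\bar s}\,\Gamma_{ij}^k\overline{\Gamma_{ms}^l}.
\end{equation}
For a $(1,0)$-vector $\xi$ and a $(1,0)$-covector $p=g(\cdot,\bar\eta)$ at the same point, put
\[
R(\xi,p):=\Omega(\xi,\bar\xi,\eta,\bar\eta)=\Omega_{i\bar mj}{}^kg^{j\bar l}\,\xi^i\bar\xi^mp_k\bar p_l.
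\]

\begin{definition}
The metric $g$ is \emph{Griffiths semipositive} if $R(\xi,p)\ge0$ for all $\xi$ and $p$.
\end{definition}

The number $\rho(\xi,\bar\xi)$ is the sum of $R(\xi,p)$ over a unitary coframe. For a Griffiths semipositive metric we therefore have $\rho\ge0$, and the kernel of $\rho_x$ is
\begin{equation}\label{eq:null}
\Null(\rho_x)=\{\xi\in T^{1,0}_xM\ |\ R(\xi,p)=0\text{ for all }p\}.
\end{equation}

\begin{definition}[\cite{us-griffiths,us-structure}]
Let $A_j$ be the matrix with entries $(A_j)^k_i=\Gamma_{ij}^k$. The \emph{torsion-twisted connection} on $T^{1,0}M$ is
\[
\n^T_j=\pd_j+A_j,\qquad \n^T_{\bar j}=\pd_{\bar j}.
\]
\end{definition}

This is the Chern connection with the lower indices of $\Gamma$ interchanged. Its curvature $F$ has no $(0,2)$-part, and its other components are
\[
F_{jl}=\pd_jA_l-\pd_lA_j+[A_j,A_l],\qquad F_{\bar jl}=\pd_{\bar j}A_l.
\]
In matrix products, vectors are columns and covectors are rows.

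\section{Geometry of Killing Fields and of the Dual Norm}\label{sec:geometry}

Let $\mf k(g)$ be the space of holomorphic $(1,0)$-vector fields $X$ on $\til M$ with $\mc L_Xg=0$. It is a complex Lie algebra, because $\mc L_{[X,X']}=[\mc L_X,\mc L_{X'}]$. The next statement is essentially contained in~\cite[\S3]{us-structure}; we give a direct proof.

\begin{proposition}\label{prop:killing}
Let $M$ be compact.
\begin{enumerate}
\item[(a)] The elements of $\mf k(g)$ are exactly the $\n^T$-parallel sections of $T^{1,0}\til M$. Evaluation at any $x\in\til M$ embeds $\mf k(g)$ into the kernel of $\rho_x$.
\item[(b)] The algebra $\mf k(g)$ generates an almost free, holomorphic, isometric action of a connected complex Lie group on $\til M$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The equations $\n^T_{\bar j}X=0$ say that $X$ is holomorphic, and for holomorphic $X$
\[
(\mc L_Xg)_{j\bar l}=X^i\pd_ig_{j\bar l}+g_{k\bar l}\,\pd_jX^k=g_{k\bar l}\,(\n^T_jX)^k.
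\]
This proves the first claim. A parallel field is determined by its value at one point. Applying $\pd_{\bar m}$ to $\pd_jX^j+\Gamma_{ij}^jX^i=0$ gives $\rho_{i\bar m}X^i=0$.

(b) The real fields $X+\bar X$, $X\in\mf k(g)$, are Killing fields of a complete metric, so they are complete. By the Lie-Palais theorem~\cite{palais}, a finite-dimensional Lie algebra of complete vector fields is induced by an action of the corresponding simply connected Lie group. Here the group is complex and is generated by flows of holomorphic isometries. The maps $X\mapsto X(x)$ are complex linear and injective, so the orbit maps are holomorphic and the isotropy groups are discrete.
\end{proof}

We now encode the metric, the connection and the curvature in scalar functions. Let $P$ be the total space of the holomorphic cotangent bundle of $M$, with coordinates $w=(z,p)$. Let $E=T^{1,0}P$, with coordinates $(w,\dot w)=(z,p,\xi,q)$ describing the tangent vector $\xi^j\pd_{z^j}+q_j\pd_{p_j}$ at $(z,p)$.

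Both manifolds are holomorphic symplectic. On $P$ we have the canonical form $dz^j\wedge dp_j$. Contracting it with the tangent vector $(\xi,q)$ gives a globally defined $1$-form $\xi^jdp_j-q_jdz^j$ on $E$, whose differential $dz^j\wedge dq_j+d\xi^j\wedge dp_j$ is symplectic. With subscripts denoting derivatives, the Poisson brackets are
\begin{align}
\{u,v\}_P&=u_{z^j}v_{p_j}-u_{p_j}v_{z^j}=:\pi^{ab}u_{w^a}v_{w^b},\notag\\
\{u,v\}_E&=u_{z^j}v_{q_j}-u_{q_j}v_{z^j}+u_{\xi^j}v_{p_j}-u_{p_j}v_{\xi^j}
=\pi^{ab}\bigl(u_{w^a}v_{\dot w^b}+u_{\dot w^a}v_{w^b}\bigr).\label{eq:bracket}
\end{align}
The matrix $(\pi^{ab})$ is real and constant. We use these formulas for all smooth functions $u,v$, holomorphic or not.

\begin{definition}
The \emph{squared dual norm} of $g$ and its \emph{Levi form} are the real functions
\[
H:=g^{k\bar l}p_k\bar p_l\ \text{ on }P,\qquad\qquad Q:=H_{a\bar c}\,\dot w^a\overline{\dot w^c}\ \text{ on }E.
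\]
\end{definition}

In coordinates,
\[
Q=\pd_i\pd_{\bar m}g^{k\bar l}\,\xi^i\bar\xi^mp_k\bar p_l+2\,\mathrm{Re}\bigl(\pd_ig^{k\bar l}\,\xi^ip_k\bar q_l\bigr)+g^{k\bar l}q_k\bar q_l.
\]
We substitute~\eqref{eq:inverse} and complete the square:
\begin{equation}\label{eq:square}
Q=R(\xi,p)+g^{j\bar l}f_j\bar f_l,\qquad\text{where } f_j:=q_j-pA_j\xi.
\end{equation}
This contains the classical fact that $g$ is Griffiths semipositive if and only if $H$ is plurisubharmonic, that is, $Q\ge0$.

The connection $\n^T$ is recovered from the Hamiltonian vector fields of the local functions $f_j$. By~\eqref{eq:bracket}, these are
\begin{equation}\label{eq:Y}
Y_j:=\{\,\cdot\,,f_j\}_E=\pd_{z^j}-(A_j\xi)^m\pd_{\xi^m}+(pA_j)_m\pd_{p_m}+\bigl(p\,(\pd_mA_j)\,\xi\bigr)\pd_{q_m}.
\end{equation}
The first two terms describe $\n^T$-parallel transport of $\xi$. Applying $Y_j$ and $\bar Y_j$ to $f_l$, which is holomorphic in $(p,\xi,q)$, we find the curvature:
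\begin{equation}\label{eq:Yf}
Y_jf_l=p\,(-\pd_jA_l+A_lA_j-A_jA_l+\pd_lA_j)\,\xi=-pF_{jl}\,\xi,\qquad \bar Y_jf_l=-pF_{\bar jl}\,\xi.
\end{equation}

\section{Hermitian Curvature Flow as a Scalar Equation}\label{sec:hcf}

\begin{definition}
On a holomorphic symplectic manifold with Poisson bracket $\{u,v\}=\Pi^{ab}u_av_b$, we set, for smooth real functions $u$ and $v$,
\[
u\sh v:=\Pi^{ab}\,\overline{\Pi^{cd}}\,u_{a\bar c}\,v_{b\bar d}.
\]
\end{definition}

This contraction of tensors does not depend on the holomorphic coordinates. It is real, bilinear and symmetric. At a local minimum of $u$ the Levi form is semipositive, so $u_{a\bar c}=\sum_r\theta^r_a\overline{\theta^r_c}$ for some covectors $\theta^r$. Hence
\begin{equation}\label{eq:positive}
u\sh u=\sum_{r,s}\bigl|\Pi^{ab}\theta^r_a\theta^s_b\bigr|^2\ge0\qquad\text{at a local minimum of }u.
\end{equation}

From now on $M$ is compact. We deform a given metric $g_0$ by the equation
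\begin{equation}\label{eq:flow}
\pd_tH=\tfrac12H\sh H\qquad\text{on }P.
\end{equation}
Its right-hand side is $H_{p_m\bar p_s}H_{z^m\bar z^s}-H_{z^m\bar p_s}H_{p_m\bar z^s}$, which is again a Hermitian form in $p$. Thus~\eqref{eq:flow} is the system
\begin{equation}\label{eq:flow-g}
\pd_tg^{k\bar l}=g^{m\bar s}\pd_m\pd_{\bar s}g^{k\bar l}-\pd_mg^{k\bar s}\,\pd_{\bar s}g^{m\bar l}.
\end{equation}
It is the HCF of~\cite{us-griffiths,us-structure}, written for the inverse metric as in~\cite{us-homogeneous}. The system is quasilinear and strictly parabolic, with scalar principal symbol. By standard short-time existence (see~\cite[Proposition~5.1]{st}), there are $\tau>0$ and Hermitian metrics $g(t)$, smooth on $M\times[0,\tau]$, which solve it with $g(0)=g_0$. We fix this solution. All the objects introduced above now depend on $t$, except for the Poisson brackets and $\sh$.

The next identity is the heart of the paper.

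\begin{proposition}\label{prop:lift}
The Levi form of $H$ satisfies $\pd_tQ=\frac12Q\sh Q$ on $E$.
\end{proposition}
\begin{proof}
Let $D=\dot w^a\pd_{w^a}$, so that $Q=D\bar DH$. The four blocks of the Levi form of $Q$ are
\[
Q_{w^a\bar w^c}=D\bar DH_{a\bar c},\qquad Q_{w^a\bar{\dot w}^c}=DH_{a\bar c},\qquad
Q_{\dot w^a\bar w^c}=\bar DH_{a\bar c},\qquad Q_{\dot w^a\bar{\dot w}^c}=H_{a\bar c}.
\]
The bracket~\eqref{eq:bracket} pairs dotted with undotted variables. Therefore
\[
Q\sh Q=\pi^{ab}\pi^{cd}\bigl(D\bar DH_{a\bar c}\cdot H_{b\bar d}+DH_{a\bar c}\cdot\bar DH_{b\bar d}
+\bar DH_{a\bar c}\cdot DH_{b\bar d}+H_{a\bar c}\cdot D\bar DH_{b\bar d}\bigr).
\]
By the Leibniz rule this equals $D\bar D(H\sh H)=2D\bar D\,\pd_tH=2\,\pd_tQ$.
\end{proof}

\begin{corollary}\label{cor:touch}
Let $\psi$ be a smooth real function on an open subset of $E$. At a local minimum of $Q(\cdot,t)-\psi$ we have
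\[
\pd_tQ\ge Q\sh\psi-\tfrac12\psi\sh\psi.
\]
\end{corollary}
\begin{proof}
Expand the inequality $\frac12(Q-\psi)\sh(Q-\psi)\ge0$ given by~\eqref{eq:positive}.
\end{proof}

Our first application is a new proof of the preservation theorem of~\cite{us-griffiths}.

\begin{theorem}\label{thm:weak}
If $g_0$ is Griffiths semipositive, then so is $g(t)$ for all $t\in[0,\tau]$.
\end{theorem}
\begin{proof}
Consider the smooth function $\phi=|\xi|^2_{g_0}|p|^2_{g_0}$ on $E$. The set $S$ of triples $(z,p,\xi)$ with $|\xi|_{g_0}=|p|_{g_0}=1$ is compact. So is the set $K\subset E\times[0,\tau]$ on which $(z,p,\xi)\in S$ and $Q=R$, because by~\eqref{eq:square} the latter equation means $q_j=pA_j\xi$. Fix
\[
C>\max_K\bigl(|Q\sh\phi|+|\phi\sh\phi|\bigr).
\]
For $0<\epsilon\le1$ put $\delta(t)=\epsilon e^{C(t-\tau)}\le1$. It suffices to show that $R+\delta\phi>0$ on $S\times[0,\tau]$, since we can then let $\epsilon\to0$.

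Otherwise there is a first time $t_1>0$ at which $R+\delta\phi$ vanishes at some point of $S$. Complete this point to $y\in E$ with $(y,t_1)\in K$. By~\eqref{eq:square} and homogeneity in $\xi$ and $p$, at time $t_1$ the function $Q+\delta\phi$ is nonnegative on $E$ and vanishes at $y$. At earlier times it is positive at $y$. So its time derivative at $(y,t_1)$ is nonpositive. But Corollary~\ref{cor:touch} with $\psi=-\delta(t_1)\phi$ gives, at this point,
\[
\pd_t(Q+\delta\phi)\ge-\delta\,Q\sh\phi-\tfrac12\delta^2\,\phi\sh\phi+C\delta>0.\qedhere
\]
\end{proof}

Next we follow the symmetries of the metric along the flow. No curvature assumption is needed here.

\begin{proposition}\label{prop:constant}
There is $t_0\in(0,\tau)$ such that $\mf k(g(t))=\mf k(g_0)$ for all $t\in[0,t_0]$.
\end{proposition}
\begin{proof}
Write $\mf k_t=\mf k(g(t))$. By Proposition~\ref{prop:killing}, $\dim\mf k_t\le n$. We first show that $\mf k_s\subset\mf k_t$ for $s\le t$.

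Equation~\eqref{eq:flow-g} is invariant under local biholomorphisms. Hence, for $X\in\mf k_s$, the tensor $u_X=\mc L_X(g(t)^{-1})$ on $\til M$ solves the linearized equation $\pd_tu_X=Lu_X$, and it vanishes at $t=s$. The linear operator $L$ is defined on $M$ and has the scalar principal part $g^{m\bar r}\pd_m\pd_{\bar r}$.

The deck group acts on $\mf k_s$, and so defines a flat vector bundle $\mc K$ over $M$. The map $X\mapsto u_X$ is equivariant. It therefore descends to a time-dependent section $u$ of $\mc K^*\otimes T^{1,0}M\otimes T^{0,1}M$, which solves $\pd_tu=Lu$ componentwise in flat frames of $\mc K^*$. Fix a metric and a connection $\n$ on this bundle. As $M$ is compact, integration by parts gives positive constants $c,C,C'$ with
\[
\frac d{dt}\|u\|_{L^2}^2\le-c\|\n u\|_{L^2}^2+C\|u\|_{L^2}\bigl(\|\n u\|_{L^2}+\|u\|_{L^2}\bigr)\le C'\|u\|_{L^2}^2.
\]
Thus $u=0$ for $t\ge s$, which means $\mf k_s\subset\mf k_t$.

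Now choose $t_0\in(0,\tau)$ for which $\dim\mf k_{t_0}$ is minimal. Then $\mf k_0\subset\mf k_t=\mf k_{t_0}$ for $0<t\le t_0$. For $X\in\mf k_{t_0}$ we let $t\to0$ in the equation $\mc L_Xg(t)=0$, and obtain $X\in\mf k_0$.
\end{proof}

\section{Geometry of the Chern-Ricci Null Spaces}\label{sec:main}

In this section $g_0$ is Griffiths semipositive, so $R\ge0$ and $Q\ge0$ at all times by Theorem~\ref{thm:weak}. Take a coordinate ball $U\subset M$. Regard $W=E|_U\times(0,\tau)=U\times\C^{3n}\times(0,\tau)$ as an open subset of a Euclidean space, and the $Y_j$ as vector fields on $W$ with no time component. By~\eqref{eq:square}, the zero set of $Q$ in $W$ is
\[
Z=\{R=0,\ f_1=\dots=f_n=0\}.
\]
We do not know that $Z$ is smooth, but the fields $Y_j$ are tangent to it in the following sense.

\begin{lemma}\label{lm:tangent}
Let $u$ be a smooth real function on $W$ such that $u|_Z$ has a maximum at $y_0\in Z$. Then $Y_ju=\bar Y_ju=0$ at $y_0$ for all $j$.
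\end{lemma}
\begin{proof}
Subtracting $u(y_0)+|y-y_0|^2$ from $u$ does not change $du(y_0)$. So we may assume that $u(y_0)=0$ and that $u<0$ on $Z\setminus\{y_0\}$. Fix $\lambda>0$ and put $\psi=e^{\lambda u}-1$.

Let $B\subset W$ be a closed ball centered at $y_0$. For $\delta>0$ let $y_\delta$ minimize $Q-\delta\psi$ on $B$. Comparison with $y_0$ gives $0\le Q(y_\delta)\le\delta\psi(y_\delta)$. Hence $Q=0$ and $\psi\ge0$ at every limit point of $y_\delta$ as $\delta\to0$, which forces $y_\delta\to y_0$. For small $\delta$ the minimum is thus interior in both space and time, and Corollary~\ref{cor:touch} gives
\[
\delta\,\pd_t\psi=\pd_tQ\ge\delta\,Q\sh\psi-\tfrac12\delta^2\,\psi\sh\psi\qquad\text{at }y_\delta.
\]
Divide by $\delta$ and let $\delta\to0$ to get $\pd_t\psi\ge Q\sh\psi$ at $y_0$. At this point $\psi_{b\bar d}=\lambda u_{b\bar d}+\lambda^2u_b\overline{u_d}$, where the indices now run over all holomorphic coordinates of $E$. So the inequality reads
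\[
\pd_tu\ge Q\sh u+\lambda\,Q_{a\bar c}\,\zeta^a\overline{\zeta^c},\qquad\text{where }\zeta:=\{\,\cdot\,,u\}_E\text{ at }y_0.
\]
Since $\lambda>0$ is arbitrary, $Q_{a\bar c}\zeta^a\overline{\zeta^c}\le0$.

On the other hand, at $y_0$ the function $R$ has a minimum and $f=(f_1,\dots,f_n)$ vanishes. By~\eqref{eq:square},
\[
Q_{a\bar c}\,\zeta^a\overline{\zeta^c}=R_{a\bar c}\,\zeta^a\overline{\zeta^c}+|\zeta f|_g^2+|\bar\zeta f|_g^2\ge|\zeta f|_g^2.
\]
Therefore $Y_ju=\{u,f_j\}_E=-\zeta f_j=0$ at $y_0$. As $u$ is real, $\bar Y_ju=0$ there as well.
\end{proof}

The passage from tangency to invariance is the argument of Bony and Brezis~\cite{bony,brezis}.

\begin{lemma}\label{lm:invariant}
Let $\nu\in\C^n$, and let $\gamma\colon[0,1]\to W$ be an integral curve of the real vector field $V=\nu^jY_j+\overline{\nu^jY_j}$. If $\gamma(0)\in Z$, then $\gamma(1)\in Z$.
\end{lemma}
\begin{proof}
The set $Z$ is closed in $W$, so there is a largest $s_0$ with $\gamma(s_0)\in Z$. Suppose that $s_0<1$. Take a closed ball in $W$ centered at $\gamma(s_0)$, and a Lipschitz constant $C$ for $V$ on it. For $s$ close to $s_0$, the point $\gamma(s)$ has a nearest point $y$ in $Z$, and both lie in this ball. Lemma~\ref{lm:tangent} for $u=-|\cdot-\gamma(s)|^2$ gives $\langle V(y),\gamma(s)-y\rangle=0$. So the upper right derivative of $d(s)=\mathrm{dist}(\gamma(s),Z)^2$ is at most
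\[
2\langle V(\gamma(s)),\gamma(s)-y\rangle=2\langle V(\gamma(s))-V(y),\gamma(s)-y\rangle\le2C\,d(s).
\]
By Gronwall's inequality, $d$ vanishes slightly beyond $s_0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:null}
For $t\in(0,\tau)$ and $x\in\til M$, evaluation at $x$ is an isomorphism from $\mf k(g(t))$ onto $\Null(\rho(g(t))_x)$.
\end{theorem}
\begin{proof}
Fix $t$ and write $\mc N_z=\Null(\rho(g(t))_z)$. Let $z\in U$ and $\xi\in\mc N_z$. For an arbitrary covector $p$, set $q_j=pA_j\xi$. By~\eqref{eq:null}, the point $y=(z,p,\xi,q,t)$ lies in $Z$.

Let $z+\nu\in U$. By~\eqref{eq:Y}, the integral curve of $V$ starting at $y$ lies over the segment $z+s\nu$ and satisfies
\[
\xi'=-\nu^jA_j\xi,\qquad p'=\nu^jpA_j,\qquad q_m'=\nu^jp\,(\pd_mA_j)\,\xi.
\]
The first two equations are linear and uncoupled, and the third is then solved by integration. So the curve exists for $s\in[0,1]$, the vector $\xi(1)$ is the $\n^T$-parallel transport of $\xi$, and $p(1)$ ranges over all covectors as $p$ does. Lemma~\ref{lm:invariant} gives $R(\xi(1),p(1))=0$, so $\xi(1)\in\mc N_{z+\nu}$. The same applies to the reversed segment. Thus parallel transport along coordinate segments identifies the spaces $\mc N_z$. It follows that they form a smooth subbundle $\mc N\subset T^{1,0}M$ preserved by $\n^T$.

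The real and imaginary parts of $f_l$ vanish on $Z$, so Lemma~\ref{lm:tangent} applies to them at $y$ and gives $Y_jf_l=\bar Y_jf_l=0$. Since $p$ is arbitrary, \eqref{eq:Yf} shows that $F_{jl}\,\xi=F_{\bar jl}\,\xi=0$. Hence $\n^T$ is flat on $\mc N$.

As $\til M$ is simply connected, every vector of $\mc N_x$ extends to a $\n^T$-parallel field on $\til M$. Proposition~\ref{prop:killing}(a) now gives the result.
\end{proof}

We can now prove the theorem stated in the introduction, with an explicit group.

\begin{theorem}\label{thm:main}
Suppose that $g_0$ is a Griffiths semipositive Hermitian metric on a compact complex manifold $M$. The connected complex Lie group $G$ generated by $\mf k(g_0)$ acts on $\til M$ almost freely, holomorphically and $g_0$-isometrically. Given $\epsilon>0$ and $k\in\N$, for all small $t>0$ the metric $g=g(t)$ has a $G$-invariant lift to $\til M$, and
\begin{enumerate}
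\item[(i)] $\|g-g_0\|_{C^k,g_0}<\epsilon$;
\item[(ii)] $g$ is Griffiths semipositive;
\item[(iii)] $\Null(\rho(g)_x)=T^{1,0}_x(G.x)$ for all $x\in\til M$.
\end{enumerate}
\end{theorem}
\begin{proof}
The action is provided by Proposition~\ref{prop:killing}(b) and depends only on $g_0$. Property (i) holds for small $t$ because the solution is smooth on $M\times[0,\tau]$, and (ii) is Theorem~\ref{thm:weak}. For $0<t\le t_0$, Proposition~\ref{prop:constant} gives $\mf k(g)=\mf k(g_0)$. Since $G$ is connected, it preserves $g$. Finally, by Theorem~\ref{thm:null},
\[
\Null(\rho(g)_x)=\{X(x)\ |\ X\in\mf k(g_0)\}=T_x^{1,0}(G.x).\qedhere
\]
\end{proof}

\begin{remark}
Theorems 4.2 and 4.4 of~\cite{us-structure} concern parallel subbundles and sections of all holomorphic tensor bundles, over the whole interval of existence of the flow. We do not recover these auxiliary results. The structure theorem involves only vector fields and arbitrarily small times, which is why Proposition~\ref{prop:constant} is enough.
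\end{remark}

\end{document}
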